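# Limit Laws for the Logistic–Cox Cure Model Estimator with Continuous Lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard estimator in the logistic–Cox mixture cure model counts every individual censored after the largest uncensored observation as cured. Its large sample theory has rested on an atom at the right endpoint of the susceptibles' lifetime distribution. We find its limit distribution when lifetimes are continuous. Under sufficient follow-up it is asymptotically normal and efficient, with no condition on the tail of the baseline distribution. Under insufficient follow-up it remains consistent if the covariates affect the lifetimes, and its limit depends on the exponent $\kappa$ with which the censoring tail vanishes. For $\kappa>1$ it is normal and efficient. For $\kappa=1$, which includes uniform censoring, an independent Rayleigh term is added. For $\kappa<1$ a Weibull term appears at the slower rate $n^{\kappa/(1+\kappa)}$. The proofs split the sample and the likelihood at the largest uncensored observation.

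## 1. Introduction

Fitting a cure model requires a decision about the individuals censored after the last observed failure. Taylor [18] proposed treating all of them as cured. Sy and Taylor [17] and Peng and Dear [16] adopted this *zero-tail constraint* for the logistic–Cox model of Kuk and Chen [7], and the resulting maximum likelihood estimator is now the standard tool for regression with a cured fraction.

Consistency and asymptotic normality in this model were obtained by Fang, Li and Sun [5] and by Lu [9]. That theory works on an interval where the baseline cumulative hazard is bounded and a positive fraction of susceptibles stays at risk. If the susceptibles' lifetimes are supported on the interval, as the constraint supposes, their distribution must have an atom at its right endpoint. Musta, Patilea and Van Keilegom [14] discuss this restriction and analyse their presmoothing estimator under it. To our knowledge, the limit distribution of the standard estimator for continuous lifetimes has remained open.

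Less is known when follow-up is insufficient, because the constraint is then false. Covariates can help to identify a cure model [6, 8], and extrapolation estimators based on extreme value theory have been developed [2, 3, 4]. We know of no limit theorem for the standard estimator in this situation.

Our aim is to treat both situations. The starting point is the result of Maller, Resnick and Shemehsavar [10] that a censored sample without covariates splits, at its largest uncensored observation, into conditionally independent subsamples. The zero-tail constraint acts on exactly the upper subsample. We show that the estimation error is an efficient influence sum minus a sum over that subsample. Splitting then gives the size of the second sum, its limit, and its asymptotic independence from the first.

Section 2 contains the finite sample results, Section 3 the limit theorem, and Section 4 a discussion. Proofs are in Sections 5 and 6. For background on cure models see Maller and Zhou [11] and Amico and Van Keilegom [1].

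## 2. Splitting the Sample and the Likelihood: Finite Sample Results

### 2.1. Setting up: the model and the estimator

Let $(W_i,B_i,L_i,U_i)$, $i\le n$, be iid copies of $(W,B,L,U)$. Here $W=(X,Z)$ holds the covariates, $B$ indicates susceptibility, $L$ is a lifetime and $U$ is a censoring time. For $\theta=(\gamma,\beta)$ write
$$a=\gamma^\top X,\qquad \pi=\operatorname{expit}(a)=\frac{e^a}{1+e^a},\qquad r=e^{\beta^\top Z}.$$
A subscript $0$ denotes the true parameter. Given $W$, the variables $B,L,U$ are independent, with
$$P(B=1\mid W)=\pi_0,\qquad P(L>t\mid W)=e^{-r_0\Lambda_0(t)}.$$
The function $\Lambda_0$ is continuous and nondecreasing on $[0,\tau_F)$, starts at $0$, and tends to infinity at $\tau_F\le\infty$.

We observe $O=(T,\delta,W)$, where $\delta=1\{B=1,L\le U\}$, and $T=L$ if $\delta=1$ and $T=U$ otherwise. Throughout, $W$ is bounded, $EXX^\top$ and $\operatorname{Cov}(Z)$ are nonsingular, and $\theta_0$ is interior to a known compact set $\Theta$. We consider two kinds of follow-up.

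**Case 1 (sufficient follow-up).** $P(U\ge\tau_F\mid W)$ is bounded away from zero, and $P(U\in du\mid W)\le\nu(du)$ on $[0,\tau_F)$ for some finite measure $\nu$.

**Case 2 (insufficient follow-up).** $\beta_0\ne0$, and $U$ is independent of $W$ with right endpoint $\tau_G<\tau_F$. Near $\tau_G$, the function $\Lambda_0$ has a positive continuous derivative, and $U$ has a density asymptotic to $\alpha\kappa(\tau_G-u)^{\kappa-1}$ as $u\uparrow\tau_G$, where $\alpha,\kappa>0$.

Let $N$ be the counting process of the uncensored times. Let $M$ be the largest of them, with $M=0$ if there is none. Put
$$\Phi(\theta,\Lambda)=\sum_i\delta_i\{\beta^\top Z_i+a_i-r_i\Lambda(T_i)\}+\sum_{T_i<M}(1-\delta_i)\log\big(1+e^{a_i-r_i\Lambda(T_i)}\big)-\sum_i\log(1+e^{a_i}).$$
The estimator $(\hat\theta,\hat\Lambda)$ is any maximiser of
$$\sum_i\delta_i\log\Lambda\{T_i\}+\Phi(\theta,\Lambda)\tag{2.1}$$
over $\theta\in\Theta$ and step functions $\Lambda$ with jumps $\Lambda\{T_i\}>0$ at the uncensored times. An individual with $T_i>M$ contributes $\log(1-\pi_i)$. This is the zero-tail constraint.

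The time change $t\mapsto\Lambda_0(t)$ almost surely leaves $\hat\theta$ and the jumps of $\hat\Lambda$ unchanged. **From now on we therefore take $\Lambda_0(t)=t$.**

- In Case 1 the event $U\ge\tau_F$ becomes $U=\infty$, and we put $\tau=\infty$.
- In Case 2 the endpoint of $U$ becomes a finite number $\tau$. The density condition keeps its form, and $\alpha$ now denotes the constant in the new scale.

Write
$$w_0=E(B\mid O)=\delta+(1-\delta)\operatorname{expit}(a_0-r_0T).$$
When $T=\infty$, every product containing $w_0$ is read as zero.

### 2.2. Splitting the sample

The first result is the splitting theorem of [10], with the covariates and latent variables carried along. Let $\mathcal A_t=\{\delta=1,T>t\}$ and $J(t)=1-P(\mathcal A_t)$.

**Theorem 2.1 (Splitting the sample).** *We have $P(M\le t)=J(t)^n$. Given $M=t>0$ and the individual attaining it, the other $n-1$ vectors $(W_i,B_i,L_i,U_i)$ are iid with law $P(\cdot\mid\mathcal A_t^c)$. Given also which of them have $T_i>t$, they form two independent iid samples, from $P(\cdot\mid T\le t)$ and from $P(\cdot\mid\delta=0,T>t)$.*

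### 2.3. Splitting the likelihood

For a positive function $\lambda$ with integral $\Lambda$, put
$$f(t\mid W)=\pi r\lambda(t)e^{-r\Lambda(t)},\qquad S(t\mid W)=1-\pi+\pi e^{-r\Lambda(t)}.$$
Under $(\theta,\lambda)$, the observation $O$ has density $f^\delta S^{1-\delta}$ with respect to a measure determined by the law of $(W,U)$. The ordinary log-likelihood is
$$\ell(\theta,\lambda)=\int\log\lambda\,dN+\Phi(\theta,\Lambda)+K(\theta,\Lambda),\qquad K(\theta,\Lambda)=\sum_{T_i>M}\log\big(1+e^{a_i-r_i\Lambda(T_i)}\big)\ge0 .$$
Define weights and risk sums by
$$\hat w_i=\delta_i+(1-\delta_i)1\{T_i<M\}\operatorname{expit}\big(\hat a_i-\hat r_i\hat\Lambda(T_i)\big),\qquad \tilde w_i=w_{0i}1\{T_i\le M\},$$
$$\hat Y(t)=\sum_i\hat w_i\hat r_i1\{T_i\ge t\},\qquad\tilde Y(t)=\sum_i\tilde w_ir_{0i}1\{T_i\ge t\}.$$
Let $\bar\lambda=\tilde Y/\hat Y$ on $[0,M]$ and $\bar\lambda=1$ afterwards, and let $\bar\Lambda$ be its integral.

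**Theorem 2.2 (Splitting the likelihood).** *If $M>0$, a maximiser of (2.1) exists. Every maximiser satisfies $d\hat\Lambda=dN/\hat Y$ and*
$$\ell(\hat\theta,\bar\lambda)-\ell(\theta_0,1)\ \ge\ K(\hat\theta,\bar\Lambda)-K(\theta_0,\Lambda_0).\tag{2.2}$$

**Remarks.** (i) The estimator thus yields a continuous model that fits at least as well as the truth, up to an error involving only the observations beyond $M$.

(ii) Comparison with a step function built from the true parameters goes back to Murphy [12]. The variational form of the EM algorithm used in the proof is that of Neal and Hinton [15].

## 3. Asymptotic Results

Let $v=(u,g)$, where $u=(u_1,u_2)$ has the dimensions of $(\gamma,\beta)$ and $g$ is a function on $[0,\tau)$. Put
$$b_v(s)=u_2^\top Z+g(s),\qquad A_v(t)=u_1^\top X-r_0\int_0^tb_v(s)\,ds,$$
$$\psi_v=\delta b_v(T)+w_0A_v(T)-\pi_0u_1^\top X .$$
This is the score at $\varepsilon=0$ of the submodel $(\theta_0+\varepsilon u,e^{\varepsilon g})$. Let
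$$y(t)=P(B=1,T\ge t),\qquad\|v\|^2=|u|^2+\int_0^\tau g^2y\,ds .$$

We estimate a finite linear combination
$$\chi(\theta,\Lambda)=\xi_0^\top\theta+\sum_j\xi_j\Lambda(s_j),\qquad s_j<\tau .$$
Put $q(s)=\sum_j\xi_j1\{s\le s_j\}$. By Lemma 6.1 below, there is exactly one $v$ of finite norm such that
$$E\psi_v\psi_{v'}=\xi_0^\top u'+\int_0^\tau qg'\,ds\quad\text{for all }v'=(u',g')\text{ of finite norm}.\tag{3.1}$$
For this $v$ we drop the subscript from $b,A,\psi$. Thus $\psi$ is the efficient influence function of $\chi$, and $\sigma^2=E\psi^2$ is the semiparametric information bound.

Let $d_n=1$ in Case 1 and $d_n=n^{1/(1+\kappa)}$ in Case 2. In Case 2 also put
$$\zeta=E[\pi_0e^{-r_0\tau}A(\tau)],\qquad f_*=E[\pi_0r_0e^{-r_0\tau}],\qquad V=\alpha^{1/(1+\kappa)}\Big(\frac{(1+\kappa)\mathcal E}{f_*}\Big)^{\kappa/(1+\kappa)}.$$
Here $\mathcal E$ is standard exponential. Let $\mathcal N$ be standard normal and independent of $\mathcal E$.

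**Theorem 3.1 (Limit distribution of the estimator).** *Write $\hat\chi=\chi(\hat\theta,\hat\Lambda)$ and $\chi_0=\chi(\theta_0,\Lambda_0)$. In both cases $\hat\theta\to\theta_0$ in probability, and*
$$n(\hat\chi-\chi_0)=\sum_i\psi(O_i)-\sum_{T_i>M}w_{0i}A(T_i)+o_P(\sqrt n+d_n).\tag{3.2}$$

***Case 1:*** *$\sqrt n(\hat\chi-\chi_0)\Rightarrow\sigma\mathcal N$.*

***Case 2:***
$$\begin{aligned}\sqrt n(\hat\chi-\chi_0)&\Rightarrow\sigma\mathcal N&&\text{if }\kappa>1,\\ \sqrt n(\hat\chi-\chi_0)&\Rightarrow\sigma\mathcal N-\zeta V&&\text{if }\kappa=1,\\ n^{\kappa/(1+\kappa)}(\hat\chi-\chi_0)&\Rightarrow-\zeta V&&\text{if }\kappa<1.\end{aligned}$$

The next result shows that the extra term really occurs.

**Proposition 3.2.** *In Case 2 let $X=1$, and fix $\gamma_0$ and the laws of $Z$ and $U$. For every sufficiently small $\beta_0\ne0$, there is a functional $\chi=\xi_0^\top\theta$ with $\zeta\neq0$.*

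**Remarks.** (i) Both $\psi$ and $\zeta$ are linear in $\chi$. The Cramér–Wold device therefore gives the joint limit of $\hat\theta$ and finitely many values of $\hat\Lambda$. Limits for estimated cure and survival probabilities follow by the delta method.

(ii) The condition involving $\nu$ in Case 1 holds if $U$ is independent of $W$, if $W$ takes finitely many values, or if $\tau_F<\infty$ and $U$ has a bounded conditional density.

(iii) Uniform censoring has $\kappa=1$, and $V$ is then Rayleigh distributed. If $\zeta\ne0$, the limit has nonzero mean, and by Cramér's decomposition theorem it is not normal.

(iv) The variable $V$ comes from the Weibull limit of $\tau-M$, found without covariates in Case 3 of Theorem 3.1 of [10].

## 4. Discussion: Follow-up and the Zero-tail Constraint

The effect of the constraint is governed by the number of susceptibles that it wrongly declares cured. Under sufficient follow-up this number is bounded in probability, although the plateau beyond $M$ contains a positive fraction of the sample. Under insufficient follow-up it has order $n^{1/(1+\kappa)}$, and it competes with sampling fluctuations of order $\sqrt n$. Uniform entry into a study lies exactly on the boundary between the two behaviours.

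Consistency in Case 2 is not a reason to neglect follow-up. It comes from the proportional hazards assumption, since the cure rate is identified by comparing groups with different hazards. The proof of Proposition 3.2 shows that the information for $\gamma$ in that example tends to zero with $\beta_0$.

Some questions are not settled here. We do not treat $\tau_F=\tau_G$ when censoring has no mass at that point, nor unbounded covariates, nor estimation of $\sigma^2$. Our results concern global maximisers of (2.1), and do not address whether the EM algorithm finds one.

## 5. Proofs for Section 2

### 5.1. Proof of Theorem 2.1

We have $M\le t$ exactly when no individual belongs to $\mathcal A_t$, which gives the first assertion. Uncensored times are almost surely not tied with any other observation. So individual 1 attains $M$ exactly when $\delta_1=1$ and all the others avoid $\mathcal A_{T_1}$.

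By independence, the probability that this happens with $M\in dt$, and with the other vectors in sets $E_2,\dots,E_n$, is
$$J(dt)\prod_{i=2}^nP(E_i\cap\mathcal A_t^c).$$
Normalising gives the conditional law. The last assertion follows because $\mathcal A_t^c$ is the disjoint union of $\{T\le t\}$ and $\{\delta=0,T>t\}$. □

### 5.2. Proof of Theorem 2.2

The criterion (2.1) is continuous. For some constants $c,C>0$ it is at most $\sum_i\delta_i(\log\Lambda\{T_i\}-c\Lambda\{T_i\})+Cn$. Hence a maximiser exists.

Let $\operatorname{Ent}(w)=-w\log w-(1-w)\log(1-w)$. Then
$$\log(1+e^x)=\max_{0\le w\le1}\{wx+\operatorname{Ent}(w)\},$$
with the maximum at $w=\operatorname{expit}(x)$. Consider weights $w_i\in[0,1]$ with $w_i=1$ if $\delta_i=1$ and $w_i=0$ if $T_i>M$. Put $Y_{\theta,w}(t)=\sum_iw_ir_i1\{T_i\ge t\}$ and
$$Q(\theta,w)=\sum_i\{\delta_i\beta^\top Z_i+w_ia_i+\operatorname{Ent}(w_i)-\log(1+e^{a_i})\}.$$
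For every $\Lambda$,
$$\Phi(\theta,\Lambda)=\max_w\Big\{Q(\theta,w)-\int Y_{\theta,w}\,d\Lambda\Big\}.\tag{5.1}$$
The maximiser is $\hat w$ at $(\hat\theta,\hat\Lambda)$ and is $\tilde w$ at $(\theta_0,\Lambda_0)$.

Insert (5.1) in (2.1). For fixed $(\theta,w)$, the best jumps are $1/Y_{\theta,w}(T_i)$, and they give the value $Q(\theta,w)-\int\log Y_{\theta,w}\,dN-N(M)$. Therefore $d\hat\Lambda=dN/\hat Y$, and
$$Q(\hat\theta,\hat w)-\int\log\hat Y\,dN\ge Q(\theta_0,\tilde w)-\int\log\tilde Y\,dN .$$
Using (5.1) again, together with $\hat Y\bar\lambda=\tilde Y$, we obtain
$$\int\log\bar\lambda\,dN+\Phi(\hat\theta,\bar\Lambda)\ge\int\log\frac{\tilde Y}{\hat Y}\,dN+Q(\hat\theta,\hat w)-\int\tilde Y\,dt\ge Q(\theta_0,\tilde w)-\int\tilde Y\,dt .$$
The last expression equals $\Phi(\theta_0,\Lambda_0)$. This is (2.2). □

## 6. Proofs for Section 3

The letters $c,C$ denote positive constants, independent of $n$, which may change from line to line. We write $x_n\preceq z_n$ if $x_n=O_P(z_n\log^Cn)$ for some $C$. The abbreviation whp means "with probability tending to one". Probabilities are outer probabilities where necessary.

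### 6.1. The upper subsample

Let $\bar G(t\mid W)=P(U\ge t\mid W)$, written $\bar G(t)$ in Case 2. Then $y(t)=E[\pi_0e^{-r_0t}\bar G(t\mid W)]$. Put
$$m(t)=E[w_0r_01\{T\ge t\}],\qquad\bar J(t)=1-J(t)=\int_t^\tau m\,ds .$$
In Case 1, with $\rho=\operatorname{ess\,inf}r_0>0$,
$$y(t)\asymp m(t)\asymp\bar J(t)\asymp Ee^{-r_0t},\qquad y(s)\le Ce^{-\rho(s-t)}y(t)\quad(s\ge t).\tag{6.1}$$
In Case 2,
$$y(t)\asymp m(t)\asymp\bar G(t)\asymp(\tau-t)^\kappa,\qquad\bar J(t)\sim\frac{\alpha f_*}{1+\kappa}(\tau-t)^{1+\kappa}\quad(t\uparrow\tau).\tag{6.2}$$

Theorem 2.1 gives $n\bar J(M)\Rightarrow\mathcal E$. Hence $M=O_P(\log n)$ and $ny(M)=O_P(d_n)$. The same theorem shows that, given $M=t$, the mean of $\sum_{T_i>M}w_{0i}$ is at most $ny(t)/J(0)$. Thus
$$\sum_{T_i>M}w_{0i}=O_P(d_n),\qquad K(\theta_0,\Lambda_0)=O_P(d_n).\tag{6.3}$$
In Case 2, $w_0$ is bounded below, so there are $O_P(d_n)$ observations beyond $M$.

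### 6.2. The influence function

We shall use the following fact about Case 2.

**(∗)** *If $h_1(W)+h_2(W)e^{r_0s}$ is almost surely constant in $W$ for almost every $s$ in an interval, then $h_1$ is almost surely constant and $h_2=0$ almost surely.*

To see this, equate the expressions for independent copies $W,W'$. Linear independence of exponentials gives $h_1(W)=h_1(W')$, and gives $h_2(W)=0$ whenever $r_0(W)\ne r_0(W')$. The latter event has positive probability given $W$, because $\beta_0\neq0$.

**Lemma 6.1.** *We have $c\|v\|^2\le E\psi_v^2\le C\|v\|^2$, and*
$$E\psi_v\psi_{v'}=E\Big[\pi_0(1-\pi_0)(u_1^\top X)(u_1'^\top X)+w_0r_0\int_0^Tb_vb_{v'}\,ds-w_0(1-w_0)A_v(T)A_{v'}(T)\Big].\tag{6.4}$$
*In particular, (3.1) has a unique solution.*

*Proof.* The score when $B$ is observed is
$$\delta b_v(T)+BA_v(T)-\pi_0u_1^\top X=(B-\pi_0)u_1^\top X+\int b_v\,d\mathcal M,$$
where $\mathcal M(t)=\delta1\{T\le t\}-Br_0(T\wedge t)$. The process $\mathcal M$ is a martingale when $(W,B,U)$ is known at time zero. The covariance of two such scores is given by the first two terms of (6.4). Their conditional means given $O$ are $\psi_v$ and $\psi_{v'}$, and their conditional covariance is $w_0(1-w_0)A_v(T)A_{v'}(T)$. This proves (6.4) and the upper bound.

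In Case 1, $B$ is observed on $\{U=\infty\}$. Restricting to that event,
$$E\psi_v^2\ge cE(u_1^\top X)^2+cE\int_0^\infty e^{-r_0s}(u_2^\top Z+g(s))^2\,ds .$$
The first term bounds $c|u_1|^2$. The integral over $[0,1]$ bounds $c\operatorname{Var}(u_2^\top Z)$. The whole integral then controls $\int g^2y$, which proves the lower bound.

In Case 2, the score of a failure at time $s$ is $e(s)=(1-\pi_0)u_1^\top X+b_v(s)-r_0\int_0^sb_v$. Solving this Volterra equation gives
$$b_v(s)+(1-\pi_0)u_1^\top X\,e^{r_0s}=e(s)+r_0\int_0^se^{r_0(s-t)}e(t)\,dt .$$
Since $\bar G$ is nonincreasing and $\tau<\infty$, we get
$$E\int_0^\tau\bar G(s)\{g(s)+u_2^\top Z+(1-\pi_0)u_1^\top Xe^{r_0s}\}^2\,ds\le CE\int_0^\tau\bar Ge^2\,ds\le CE\psi_v^2 .\tag{6.5}$$
The left side is at least $\int\bar G(s)\operatorname{Var}\{u_2^\top Z+(1-\pi_0)u_1^\top Xe^{r_0s}\}\,ds$. By (∗), this is a positive definite form in $u$. So $|u|^2\le CE\psi_v^2$, and (6.5) then bounds $\int g^2y$.

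The right side of (3.1) is a bounded linear functional of $v'$. The Riesz theorem gives the last assertion. □

For the solution $v$ of (3.1), put
$$\phi_1=w_0r_0\{u_2^\top Z+(1-w_0)A(T)\},\qquad\phi_2=w_0r_0 .$$
Taking $v'=(0,g')$ in (3.1) and (6.4) gives, for almost every $s$,
$$g(s)m(s)+E[\phi_11\{T\ge s\}]=q(s).\tag{6.6}$$
We choose the version of $g$ for which (6.6) holds for every $s<\tau$.

**Lemma 6.2.** *For $t<\tau$, we have $|g(t)|+|A(t)|\le C(1+t)$. The total variation of $g$ on $[0,t]$ is at most $C(1+t)\{1+\log(1/y(t))\}$.*

*Proof.* Let $h(t)=\int_0^tg$ and $\mu(dx)=P(B=1,\delta=0,T\in dx)$. By (6.6),
$$|g(s)|\le C+\frac C{y(s)}\int_{[s,\tau)}(1+x+|h(x)|)\,\mu(dx).\tag{6.7}$$
Cauchy–Schwarz gives the initial bound $|h(t)|\le Cy(t)^{-1/2}$.

*Case 1.* Here $\mu(dx)\le Cy(x)\nu(dx)$. Integrating (6.7) and using (6.1),
$$|h(t)|\le Ct+C\int e^{-\rho(x-t)^+}(1+x+|h(x)|)\,\nu(dx).$$
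For $k\geq1$ let $\omega_k(t)=(1+t)e^{3\rho(t-k)^+/4}$. Since $y(t)\ge ce^{-3\rho t/2}$, the number $D_k=\sup|h|/\omega_k$ is finite. Also $e^{-\rho(x-t)^+}\omega_k(x)\le C\omega_k(t)$, uniformly in $x,t,k$. For every $x_0$, therefore,
$$D_k\le C+C\sup_{[0,x_0]}|h|+C\nu(x_0,\infty)D_k .$$
Choose $x_0$ so that the last coefficient is at most $1/2$, and let $k\to\infty$. This gives $|h(t)|\le C(1+t)$. Then (6.7) gives the same bound for $g$.

*Case 2.* Suppose $|h(t)|\le C(\tau-t)^{-p}$ with $0\le p<\kappa$, as holds for $p=\kappa/2$. Since $\mu[s,\tau)\le y(s)$, summing (6.7) over dyadic intervals gives $|g(t)|\le C(\tau-t)^{-p}$. Integration then replaces $p$ by $(p-1/2)^+$ in the bound for $h$. After finitely many steps, $h$ and $g$ are bounded.

In both cases we now have $|\phi_1|\le Cw_0(1+T)$. By (6.1) and (6.2), we can cover $[0,t]$ by $C\{1+\log(1/y(t))\}$ closed intervals, on each of which $y$ varies by a bounded factor. On each one, $m$ is monotone and the variation of $q(s)-E[\phi_11\{T\ge s\}]$ is at most $C(1+t)\inf m$. By (6.6), the variation of $g$ there is at most $C(1+t)$. □

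### 6.3. A rate for the continuous model

Let $H(\theta,\lambda)$ be the Hellinger distance between the laws of $O$ under $(\theta,\lambda)$ and under the truth. With $G(\cdot\mid W)$ the conditional law of $U$,
$$H^2=E\Big[\int(\sqrt f-\sqrt{f_0})^2\,\bar G(t\mid W)\,dt+\int_{[0,\infty]}(\sqrt S-\sqrt{S_0})^2\,G(dt\mid W)\Big].$$
Write $\bar H=H(\hat\theta,\bar\lambda)$.

We use Theorem 1 of Wong and Shen [20], which provides constants $c_1,\dots,c_4>0$ with the following property. Suppose a class of densities has Hellinger bracketing entropy $\mathcal B(\cdot)$ satisfying
$$\int_{\epsilon^2/2^8}^{\sqrt2\epsilon}\mathcal B^{1/2}(x/c_3)\,dx\le c_4\sqrt n\,\epsilon^2 .$$
Then, with probability at least $1-4e^{-c_2n\epsilon^2}$, every member at distance at least $\epsilon$ from the truth has log-likelihood ratio below $-c_1n\epsilon^2$.

**Lemma 6.3.** *If $\{K(\theta_0,\Lambda_0)-K(\hat\theta,\bar\Lambda)\}^+=O_P(k_n)$ with $k_n=o(n)$, then $n\bar H^2=O_P(n^{1/3}\log^2n+k_n)$. One may always take $k_n=d_n$.*

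*Proof.* Consider the class with $\theta\in\Theta$ and $\lambda=Y_1/Y_2$, where $Y_1,Y_2$ are nonincreasing, take values in $[n^{-1},n^2]$, and agree beyond $\log^2n$. It contains $(\hat\theta,\bar\lambda)$ whp.

Let $x\ge1/n$ be small, and divide $[0,\log^2n]$ into cells of length $n^{-10}$. Assign each member a type by recording $\theta$ to within $x$, and recording the cell, if any, in which each $\log Y_j$ crosses each multiple of $x$. The logarithm of the number of types is at most $Cx^{-1}\log^2n$. The recorded cells form a set $E$ of length at most $n^{-8}$.

For two members of one type, $|\log\lambda'-\log\lambda|\le2x$ off $E$. Since $\lambda,\lambda'\le n^3$, it follows that $|\Lambda'-\Lambda|\le Cx\Lambda+Cn^{-5}$. Consequently:

- off $E$, $|\log(f'/f)|\le Cx(1+r\Lambda)$;
- on $E$, $0\le f'\le Cn^3$;
- everywhere, $|S'-S|\le Cx$ and $S\ge c$.

These bounds define a bracket of Hellinger size at most $Cx$. For the first bound, this follows by substituting $z=r\Lambda(t)$, which turns $f\,dt$ into $\pi e^{-z}dz$.

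Thus $\mathcal B(x)\le Cx^{-1}\log^2n$ in the required range. The entropy condition holds when $\epsilon\to0$ and $n\epsilon^2\ge Cn^{1/3}\log^2n$. Apply the quoted theorem and (2.2), taking $n\epsilon^2$ to be a large multiple of $n^{1/3}\log^2n+k_n$. The last assertion follows from (6.3) and $K\ge0$. □

**Lemma 6.4.** *If $\theta\in\Theta$, $\Lambda(\infty)=\infty$, and $H=H(\theta,\lambda)$ is sufficiently small, then*
$$|\theta-\theta_0|^2+\sup_{t<\tau}y(t)\min\{1,|\Lambda(t)-t|\}^2\le CH^2 .$$

*Proof. Case 1.* The mass at $U=\infty$ gives
$$E(\sqrt{1-\pi}-\sqrt{1-\pi_0})^2+E\int_0^\infty(\sqrt f-\sqrt{f_0})^2\,dt\le CH^2 .$$
Hence $|\gamma-\gamma_0|\le CH$. The triangle inequality in $L^2(t,\infty)$ then gives
$$E\big(e^{-r\Lambda(t)/2}-e^{-r_0t/2}\big)^2\le CH^2\quad\text{for all }t .\tag{6.8}$$
At $t=1$ this confines $\Lambda(1)$ to a compact subset of $(0,\infty)$. It therefore implies $E\{(\beta-\beta_0)^\top Z+\log\Lambda(1)\}^2\le CH^2$, so $|\beta-\beta_0|\le CH$.

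We may now replace $r$ by $r_0$ in (6.8). The result follows from (6.1) and
$$|e^{-r_0\Lambda/2}-e^{-r_0t/2}|\ge ce^{-r_0t/2}\min\{1,|\Lambda-t|\}.$$

*Case 2.* Let $F(t\mid W)=\pi(1-e^{-r\Lambda(t)})=\int_0^tf$. By Cauchy–Schwarz,
$$E\{F(t\mid W)-F_0(t\mid W)\}^2\le4H^2/\bar G(t).\tag{6.9}$$
Fix $t_1\in(0,\tau)$ so small that $F_0(t_1\mid W)\le\pi/2$ for all $\theta\in\Theta$ and all $W$. For $t\le t_1$ put
$$\Gamma_\theta(t,W)=-r^{-1}\log\{1-F_0(t\mid W)/\pi\}.$$
This is bounded, say by $C_1$, and $|F-F_0|\ge c|\min(\Lambda,C_1)-\Gamma_\theta|$. Since $\Lambda$ does not depend on $W$,
$$D(\theta):=\int_0^{t_1}\operatorname{Var}\Gamma_\theta(t,W)\,dt\le CH^2 .$$

Direct differentiation gives
$$\frac1{\partial_t\Gamma_\theta}=\frac r{r_0}\Big\{1+\Big(\frac\pi{\pi_0}-1\Big)e^{r_0t}\Big\}.$$
By (∗), $D$ vanishes only at $\theta_0$. Moreover, the derivative of $\Gamma_\theta$ at $\theta_0$ in direction $u$ is
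$$-\int_0^t\{u_2^\top Z+(1-\pi_0)u_1^\top Xe^{r_0s}\}\,ds .$$
By (∗) again, the Hessian of $D$ at $\theta_0$ is positive definite. Compactness gives $D(\theta)\ge c|\theta-\theta_0|^2$, so $|\theta-\theta_0|\le CH$.

We may now replace $\theta$ by $\theta_0$ in (6.9), which gives the bound on $\Lambda$. □

### 6.4. A rate for the estimator

We choose a cutoff $t_n$ in one of two ways.

- **Regime I** is Case 1, or Case 2 with $\kappa>1$. Fix $\varepsilon>0$ with $n^{1/3}+d_n=O(n^{1/2-2\varepsilon})$, and choose $t_n$ with $ny(t_n)\asymp n^{1/2-\varepsilon}$.
- **Regime II** is Case 2 with $\kappa\le1$, so that $d_n\ge\sqrt n$. Put $\varepsilon=1/100$ and $t_n=\tau-n^\varepsilon/d_n$. Then $ny(t_n)\asymp d_nn^{\kappa\varepsilon}$.

In both regimes $t_n=O(\log n)$ and $t_n<M$ whp. By (6.1) and (6.2), for large $n$,
$$ny(t_n)\ge n^c(n^{1/3}+d_n),\qquad n\bar J(t_n)\ge n^c,\qquad\sup_{t\le t_n}\frac{y(t)}{\bar J(t)}\le C(1+d_nn^{-c}).\tag{6.10}$$
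Write
$$\eta=\hat\theta-\theta_0,\qquad\Delta(t)=\hat\Lambda(t)-t,\qquad\Omega_n=n|\eta|^2+\sup_{t\le t_n}ny(t)\Delta(t)^2 .$$

**Lemma 6.5.** *In both regimes,*
$$|\eta|+\sup_{t\le t_n}|\Delta(t)|\preceq n^{-c},\qquad\Omega_n\preceq n^{-c}(\sqrt n+d_n).$$
*In Regime II, also $\hat\Lambda(M-)-\hat\Lambda(t_n)\le Cn^{8\varepsilon}/d_n$ whp.*

*Proof. Step 1: comparing $\hat\Lambda$ with $\bar\Lambda$.* Let $Y_0(t)=\sum_iw_{0i}r_{0i}1\{T_i\ge t\}$ and $\Xi(t)=N(t)-\int_0^tY_0\,ds$. For $t\le M$,
$$\hat\Lambda(t)-\bar\Lambda(t)=\int_0^t\frac{d\Xi}{\hat Y}+\int_0^t\frac{Y_0-\tilde Y}{\hat Y}\,ds .\tag{6.11}$$
Let $I_k$ be the interval on which $\bar J$ falls from $2^{-k}\bar J(0)$ to $2^{-k-1}\bar J(0)$. Only $O(\log n)$ of these meet $[0,t_n]$.

Apply Chebyshev's inequality to the number of uncensored times beyond the right end of each $I_k$. The failure probabilities sum to $O(1/(n\bar J(t_n)))$. Since uncensored observations have weight one, it follows that $\hat Y(t)\ge cn\bar J(t)$ for all $t\le t_n$, whp.

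The process $\Xi$ is the conditional expectation of the martingale $\sum_i\mathcal M_i$ given the data. By the Doob and Jensen inequalities, its oscillation on $I_k$ has second moment at most $Cn2^{-k}$. These oscillations are therefore $\preceq(n2^{-k})^{1/2}$, uniformly over the relevant $k$.

Because $1/\hat Y$ is monotone, integration by parts on each $I_k$ and summation bound the first term of (6.11) by $\preceq(n\bar J(t))^{-1/2}$. By (6.3), the second term is $O_P(d_n)/(ny(t))$. Both bounds are uniform in $t\le t_n$. Hence (6.10) gives
$$\sup_{t\le t_n}ny(t)\{\hat\Lambda(t)-\bar\Lambda(t)\}^2\preceq1+d_nn^{-c}.$$

By Lemma 6.3 and (6.10), $\bar H^2/y(t_n)\preceq n^{-c}$. Lemma 6.4 now yields
$$\Omega_n\preceq n\bar H^2+1+d_nn^{-c}\preceq n^{1/3}+d_n.\tag{6.12}$$
This proves the first assertion, and the second in Regime I. It also gives $|\bar\Lambda(t_n)-t_n|\preceq n^{-c}$.

*Step 2: the last failures in Regime II.* On $(t_n,\tau)$, the mean measure of the uncensored times has density at most $Cd_nn^\varepsilon$. That of the censored times has density at least $cd_n^2n^{-\varepsilon}$. Put $l_n=n^{-4\varepsilon}/d_n$.

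First moment bounds show that, whp, the interval contains at most $n^{3\varepsilon}$ uncensored times, no two of them within distance $l_n$. Apply a Chernoff bound to the cells of a partition of the interval into equal lengths between $l_n/4$ and $l_n/3$. It shows that, whp, at least $cd_nn^{-5\varepsilon}$ censored observations lie between any two consecutive uncensored times there.

Now let $s\in(t_n,M)$ be an uncensored time with $\hat\Lambda(s-)\le\tau+1$. Every jump of $\hat\Lambda$ is at most $C$, since the failing individual is in its own risk set. So the censored observations between $s$ and the next failure have $\hat w_i\ge c$. The jump at $s$ is consequently at most $Cn^{5\varepsilon}/d_n$.

Since $\hat\Lambda(t_n)\le\tau+1/2$ whp, induction over these failures gives
$$\hat\Lambda(M-)-\hat\Lambda(t_n)\le Cn^{8\varepsilon}/d_n .$$

*Step 3: improving the rate in Regime II.* By Step 2, whp $\hat w_i\ge c$ for all $T_i\le M$, and hence $\bar\lambda\le C$. Therefore $|\bar\Lambda(M)-M|\preceq n^{-c}$. There are $O_P(d_n)$ observations beyond $M$, and $\bar\lambda=1$ there, so
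$$|K(\hat\theta,\bar\Lambda)-K(\theta_0,\Lambda_0)|\le O_P(d_n)\{|\eta|+|\bar\Lambda(M)-M|\}\preceq d_nn^{-c}.$$
Apply Lemma 6.3 again with this smaller $k_n$. The first inequality in (6.12) completes the proof. □

### 6.5. Proof of the expansion (3.2)

We use a score equation in the direction $v$, as in Murphy [13]. By Lemma 6.5, $\hat\theta$ is interior to $\Theta$ whp. Perturb it in direction $u$, and perturb the logarithms of the jumps in direction $g$. Differentiating (2.1) gives $\sum_i\hat\psi_i=0$, where
$$\hat\psi_i=\delta_ib_i(T_i)+\hat w_i\Big\{u_1^\top X_i-\hat r_i\int_0^{T_i}b_i\,d\hat\Lambda\Big\}-\hat\pi_iu_1^\top X_i .$$

Let $\dot\psi^\top u'$ be the expression inside the expectation in (6.4), with $v'=(u',0)$. Thus $\dot\psi$ is minus the $\theta$-derivative of the score. It is square integrable by Lemma 6.2, and $E\dot\psi=\xi_0$ by (3.1).

Put $\Delta_g(t)=\int_0^tg\,d\Delta$, and define $R_i$ by
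$$\begin{aligned}\hat\psi_i={}&\psi(O_i)-\dot\psi_i^\top\eta-\{\phi_{1i}\Delta(T_i\wedge t_n)+\phi_{2i}\Delta_g(T_i\wedge t_n)\}\\&-1\{T_i>M\}w_{0i}A(T_i)+R_i .\end{aligned}\tag{6.13}$$

**The linear terms.** The central limit theorem gives $\sum_i\dot\psi_i^\top\eta=n\xi_0^\top\eta+o_P(\sqrt n)$. For fixed $\Delta$ and large $n$, (6.6) shows that the term in braces in (6.13) has mean
$$\int_0^{t_n}q\,d\Delta=\sum_j\xi_j\Delta(s_j).$$

For its fluctuation we use the following inequality. Let $D$ range over right-continuous functions with $|D|\le x$ and variation at most $z$, where $z\ge x$. For square integrable $\phi$,
$$E\sup_D\Big|\sum_i\{\phi(O_i)D(T_i)-E\phi(O)D(T)\}\Big|\le C\sqrt{nxz\,E\phi^2}.\tag{6.14}$$
Indeed, by Theorem 2.7.5 of [19], this class has uniform $L^2$ entropy at most $Cz/(x\epsilon)$ at radius $\epsilon$ relative to its envelope $x|\phi|$. Theorem 2.14.1 of [19] bounds the left side by $C\sqrt n$ times the envelope norm times the uniform entropy integral, which gives (6.14).

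By Lemmas 6.2 and 6.5 and integration by parts, both $\Delta$ and $\Delta_g$ have supremum $\preceq n^{-c}$ and variation $\preceq1$ on $[0,t_n]$. So the terms in braces in (6.13) sum to
$$n\sum_j\xi_j\Delta(s_j)+o_P(\sqrt n).$$

It remains to prove $\sum_i|R_i|=o_P(\sqrt n+d_n)$.

**Observations with $T_i\le t_n$.** Here (6.13) is a first order Taylor expansion. The argument of the expit function changes by $\preceq|\eta|+|\Delta(T_i)|$, which tends to zero uniformly. Also $|\operatorname{expit}''(a+x)|\le e^{|x|}\operatorname{expit}(a)$. By integration by parts and monotonicity of $y$,
$$\Delta(T_i)^2+\Delta_g(T_i)^2\preceq\frac{\Omega_n}{ny(T_i)} .$$
Therefore, uniformly over these observations,
$$|R_i|\preceq|\eta|^2+\frac{w_{0i}\,\Omega_n}{ny(T_i)}.\tag{6.15}$$
Since $E[w_01\{T\le t_n\}/y(T)]\le1+\log(1/y(t_n))$, their total is $\preceq\Omega_n$.

**Observations with $T_i>t_n$, Regime I.** The terms $\delta_ib_i(T_i)$ in $\hat\psi_i$ and $\psi(O_i)$ cancel. Expanding $\hat\pi_i$ leaves a remainder $O(|\eta|^2)$. All terms containing $w_{0i}$ have total
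$$\preceq\sum_{T_i>t_n}w_{0i}(1+T_i)^2\preceq ny(t_n).\tag{6.16}$$

The terms containing $\hat w_i$ vanish beyond $M$, and $|b_i|\preceq1$ on $[0,M]$. Their total is thus
$$\preceq\{1+\hat\Lambda(t_n)\}\sum_{T_i>t_n}\hat w_i+\int_{(t_n,M]}\hat Y\,d\hat\Lambda .$$
The integral equals $N(M)-N(t_n)=O_P(ny(t_n))$. By Lemma 6.5, whp $\hat w_i\le\delta_i+Ce^{-r_{0i}t_n}$ for all these observations. Since
$$E[e^{-r_0t_n}1\{T>t_n\}]\le Cy(t_n),$$
the sum of the $\hat w_i$ is also $O_P(ny(t_n))$. Altogether these remainders total $\preceq\Omega_n+n^{1/2-\varepsilon}$.

**Observations with $T_i>t_n$, Regime II.** Let $\check\Lambda(t)=t+\Delta(t\wedge t_n)$. Form the score $\check\psi_i$ at $(\hat\theta,\check\Lambda)$ without imposing the constraint. Its Taylor remainder satisfies (6.15) with $y(t_n)$ in place of $y(T_i)$. There are $O_P(ny(t_n))$ such observations, so these remainders total $\preceq\Omega_n$.

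We compare $\hat\psi_i$ with $\check\psi_i$ in three ranges.

- If $t_n<T_i<M$, Lemma 6.5 gives $|\hat\psi_i-\check\psi_i|\le Cn^{8\varepsilon}/d_n$ whp. The total is $O_P(n^{9\varepsilon})$.
- The observation at $M$ contributes $O_P(1)$.
- If $T_i>M$, the constraint deletes the middle term of $\check\psi_i$. That term differs from $w_{0i}A(T_i)$ by $\preceq n^{-c}$, uniformly in $i$. The total error is $\preceq d_nn^{-c}$.

Lemma 6.5 now gives $\sum_i|R_i|=o_P(\sqrt n+d_n)$ in both regimes. Summing (6.13) proves (3.2). □

### 6.6. Completion of the proof of Theorem 3.1

Condition on $M=t$, where $n\bar J(t)$ lies in a compact subset of $(0,\infty)$. By Theorem 2.1, the other $n-1$ observations are iid with density $1_{\mathcal A_t^c}/J(t)$ relative to their original law.

Under this law, $\psi$ has mean $-E[\psi;\mathcal A_t]/J(t)$, which is $o(n^{-1/2})$ by Cauchy–Schwarz. Its second moment tends to $\sigma^2$. The Lindeberg condition holds because the density is bounded. The observation at $M$ is negligible, since $\max_i|\psi(O_i)|=o_P(\sqrt n)$. Therefore
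$$\Big(n^{-1/2}\sum_i\psi(O_i),\ n\bar J(M)\Big)\Rightarrow(\sigma\mathcal N,\mathcal E),\tag{6.17}$$
with independent components.

In Regime I, the second sum in (3.2) is $o_P(\sqrt n)$ by (6.16). This proves the two normal limits.

In Regime II, condition again on $M=t$. The second sum in (3.2) is then a sum of $n-1$ iid terms. Each has variance $O(\bar G(t))$ and mean
$$\frac1{J(t)}\int_{(t,\tau)}E[\pi_0e^{-r_0s}A(s)]\,G(ds)=\bar G(t)\{\zeta+o(1)\}.$$
The sum therefore equals $\zeta n\bar G(M)+o_P(d_n)$. By (6.2) and $\bar G(t)\sim\alpha(\tau-t)^\kappa$,
$$\frac{n\bar G(M)}{d_n}=\alpha^{1/(1+\kappa)}\Big(\frac{(1+\kappa)n\bar J(M)}{f_*}\Big)^{\kappa/(1+\kappa)}+o_P(1).$$
Combining this with (3.2) and (6.17) gives the limits for $\kappa=1$ and $\kappa<1$. □

### 6.7. Proof of Proposition 3.2

Fix $u=(1,0)$, and let $v=(u,g)$ minimise $E\psi_v^2$ over $g$. Then $\psi_v$ is orthogonal to every $\psi_{(0,g')}$. So $v$ solves (3.1) for some $\chi=\xi_0^\top\theta$.

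Let $v_*=(u,g_*)$, where $g_*(s)=-(1-\pi_0)e^s$. At $\beta_0=0$ we have $A_{v_*}(t)=\pi_0+(1-\pi_0)e^t$, and substitution gives $\psi_{v_*}=0$. Hence, as $\beta_0\to0$,
$$E\psi_v^2\le E\psi_{v_*}^2\to0 .$$

The constants in (6.5) are uniform for bounded $\beta_0$. Applying it to $v-v_*=(0,g-g_*)$ gives $\int\bar G(g-g_*)^2\to0$. In particular $\|v\|$ stays bounded, so the bound on $g$ in the Case 2 proof of Lemma 6.2 is uniform as well. It follows that $g\to g_*$ in $L^1[0,\tau]$, and
$$\zeta\to\pi_0e^{-\tau}\{\pi_0+(1-\pi_0)e^\tau\}>0 .$$
□
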